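# Resurgence of WKB solutions at a simple turning point through a regular Cauchy problem

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

### 1.1 Presentation

The WKB solutions of a Schrödinger equation $\varepsilon^2Y''=V(q)Y$ are formal series in $\varepsilon$, and they usually diverge. Exact WKB analysis, which goes back to Voros [V] and Écalle, studies them through the singularities of their Borel transforms. Near a simple zero of $V$, a Liouville transformation brings the equation to the form

$$\frac{d^2\Phi}{dz^2}-\frac{z}{\varepsilon^2}\,\Phi=F(z)\,\Phi , \tag{1}$$

which is the Airy equation when $F=0$. This paper gives a short proof of the following theorem of Rasoamanana [R, Théorème 1.1].

**Theorem 1.1.** *If $F$ is holomorphic near the origin (resp. entire), then (1) has a family of elementary WKB solutions that are resurgent of local Airy type (resp. of Airy type).*

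The last terms have the following meaning. The underlying vocabulary is recalled in the appendix.

**Definition 1.2.** Let $\mathcal C=\{(z,\xi):9\xi^2=4z^3\}$. An elementary symbol is *of local Airy type* (resp. *of Airy type*) if:

1. its singular support lies in $\mathcal C$ near the origin (resp. everywhere);
2. for every direction $\alpha$ and every germ of Stokes sector (resp. Stokes sector) $\Sigma$ for $\alpha$, each determination of the symbol is the local decomposition (resp. decomposition) over $\Sigma$ of a confluent (resp. resurgent confluent) function with singular support in $\mathcal C$.

The proof in [R] substitutes $\xi=zt-t^3/3$ in the Borel transform of (1), and looks for a solution with a pole along $z=t^2$. This leads to a singular PDE, outside the scope of the Cauchy–Kovalevskaya theorem. Most of the work goes into converting that PDE into an integral equation and solving it by iteration in a scale of Banach spaces.

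Our observation is that the pole disappears if one looks for a *$\xi$-primitive* of this solution. The primitive satisfies

$$U_{tt}+2t\,U_{zt}=(z-t^2)\,(U_{zz}-FU), \tag{2}$$

which is a regular Cauchy–Kovalevskaya equation with respect to the line $t=0$. One majorant series solves it, in the local and the entire case together. All the required majors then come from one contour integral of $U_t$. This integral produces the WKB symbols themselves, whereas the construction in [R] produces them up to a factor $c\sqrt{\varepsilon}$.

The closest earlier work is the following.

- The cubic phase, the substitution and the resulting differential operator are taken from [R]. Delabaere's proof [D] of the reduction to the Airy equation also rests on an existence theorem for a singular PDE.
- Aoki, Kawai and Takei [AKT] obtained the local structure of the Borel transforms from a formal reduction to the Airy equation, justified by microdifferential operators.
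- Aoki, Suzuki and Uchida [ASU] treat $F=0$ using the roots of the same cubic.
- Nikolaev [N] studies global resurgence for meromorphic potentials on compact Riemann surfaces, a setting that does not include arbitrary holomorphic or entire $F$.

The tools are classical. Uniformizing a ramified solution so that Cauchy–Kovalevskaya applies is an idea of Leray [L]. Entire solutions of Cauchy problems were studied by Persson [P]. The link between periods and saddle-point expansions is standard [M]. No theorem from these works is used in the proof.

### 1.2 Contents

Section 2 prepares a contour and an elementary integral, both attached to the Airy phase. Section 3 recalls the formal solutions. Section 4 solves (2) and proves the theorem. Section 5 computes the Stokes multiplier and shows that our family contains that of [R]. Section 6 indicates the limits of the method.

### 1.3 Convention

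A *determination* is a choice of $z^{1/4}$ on a simply connected open subset of $\mathbb C^*$. Given one, we write

$$s=z^{1/2},\qquad \omega=\tfrac23s^3,\qquad S(z,t)=zt-\tfrac13t^3,\qquad P=\partial_z^2-z\,\partial_\xi^2-F(z).$$

The cubic $S(z,\cdot)-\xi$ has a multiple root exactly when $(z,\xi)\in\mathcal C$, that is, when $\xi=\pm\omega$. The abbreviation "hol." denotes a function holomorphic at the point under consideration.

## 2. The case of the Airy equation

### 2.1 The phase and the contour

For $F=0$, equation (1) is solved by the integrals $\int e^{-S/\varepsilon}dt$, whose saddle points are $t=\pm s$. Put $t=s\tau$ and $x=(\omega-\xi)/s^3$. Then

$$S-\xi=s^3\big(q(\tau)+x\big),\qquad q(\tau)=-\tfrac13(\tau-1)^2(\tau+2).$$

The segment $\xi\in[-\omega,\omega)$ corresponds to $0<x\le\frac43$. For such $x$, the polynomial $q+x$ has two zeros in $[-2,1)$, counted with multiplicity, and one in $(1,2]$.

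Let $\tau(v)=1+iv+O(v^2)$ be the local solution of $q(\tau(v))=v^2$. Fix a small $\delta>0$, so that $\tau(v)$ is holomorphic, injective and of modulus $<3$ near the disc $|v|\le3\delta$.

Fix also a positively oriented simple loop $\gamma$ in $|\tau|\le3$ that contains the arc $\gamma_0=\tau([-\delta,\delta])$ and meets the real axis only at $1$ and $-3$. For $x$ near $(0,\frac43]$, this loop encloses exactly two zeros of $q+x$. Hence $\sqrt{q+x}$ is single-valued along $\gamma$. We take the branch that is positive at $\tau=1$ when $x>0$.

### 2.2 The logarithmic singularity

As $x\to0$, two zeros pinch the arc $\gamma_0$. The effect is given by the following computation.

**Lemma 2.1.** *Let $G(v)=\sum G_nv^n$ be holomorphic near $|v|\le3\delta$. For small $x>0$,*

$$\int_{-\delta}^{\delta}\frac{G(v)\,dv}{\sqrt{v^2+x}}=-\log x\,\sum_{n\ge0}\binom{2n}{n}G_{2n}\Big(-\frac x4\Big)^n+H(x),$$

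*where the series converges and $H$ is holomorphic at $0$. Holomorphic dependence on a parameter is preserved.*

*Proof.* Put $v=\frac12(w-x/w)$ and $b=\delta+\sqrt{\delta^2+x}$. The integral becomes

$$\int_{x/b}^{b}G\big(\tfrac12(w-x/w)\big)\,\frac{dw}{w}.$$

In the expansion of $G$, the monomial $w^j(x/w)^k$ has coefficient $(-1)^k2^{-j-k}\binom{j+k}{k}G_{j+k}$. Its integral is

$$\frac{x^kb^{\,j-k}-x^jb^{\,k-j}}{j-k}\quad(j\ne k),\qquad\qquad x^k(2\log b-\log x)\quad(j=k).$$

For complex $x$ near $0$, the function $b$ is holomorphic and $|x/b|\le|b|<3\delta$. So the coefficient of $\log x$ and the remaining terms form series dominated by a multiple of $\sum|G_n|(3\delta)^n$. This bound is locally uniform in any parameter. ∎

## 3. Formal WKB analysis in the general case

### 3.1 Formal WKB solutions

Since $\omega'^2=z$, the series $\Phi=e^{-\omega/\varepsilon}\sum_{n\ge0}a_n(z)\varepsilon^n$ solves (1) if and only if

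$$2\omega'a_0'+\omega''a_0=0,\qquad 2\omega'a_{n+1}'+\omega''a_{n+1}=a_n''-Fa_n\quad(n\ge0).$$

**Lemma 3.1.** *Suppose that $a_0=z^{-1/4}$, and that $m=\sum a_n(z)(\xi-\omega)^n/n!$ is holomorphic near $\xi=\omega$ and satisfies $Pm=0$. Then $\Phi$ solves (1).*

*Proof.* The function $z^{-1/4}$ satisfies the first equation. The coefficient of $(\xi-\omega)^n/n!$ in $Pm$ is $a_n''-Fa_n-2\omega'a_{n+1}'-\omega''a_{n+1}$, which gives the others. ∎

### 3.2 Elementary WKB solutions

As in [R], a formal solution is called *elementary* if it has the form

$$\Phi=z^{-1/4}e^{-\omega/\varepsilon}\sum_{n\ge0}g_n(z)\,\varepsilon^n,\qquad g_0=1,\quad g_n\in z^{-3n/2}\,\mathbb C\{z\}. \tag{3}$$

## 4. Resurgence of the elementary WKB solutions

### 4.1 Construction of confluent functions

#### 4.1.1 Integral representation

**Lemma 4.1.** *Let $U$ be a holomorphic solution of (2). Then $U_t$ is locally constant along the parabola $z=t^2$. Moreover, for any holomorphic function $K$ of one variable,*

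$$P\big(K\,U_t\big)=\partial_t\big(K\,(U_{zz}-FU)-K'\,U_t\big), \tag{4}$$

*where $K$ and $K'$ are evaluated at $S(z,t)-\xi$, and $P$ acts with $t$ fixed.*

*Proof.* By (2), the derivative of $U_t(t^2,t)$, which is $U_{tt}+2tU_{zt}$, vanishes.

Put $R=U_{zz}-FU$. Since $S_z=t$ and $S_t=z-t^2$, the two sides of (4) are

$$(t^2-z)K''U_t+2tK'U_{zt}+KR_t$$

and

$$(t^2-z)K''U_t+K'\big((z-t^2)R-U_{tt}\big)+KR_t .$$

They agree by (2). ∎

#### 4.1.2 Solving the associated PDE

For $F=0$, a solution of (2) is $U=t$. For constant $F=\lambda^2$, a solution is $U=\int_0^te^{\lambda(z-u^2)}du$, whose derivative $U_t$ appears in [R]. The general case is as follows.

**Proposition 4.2.** *Let $F$ and $h$ be holomorphic near the disc $|z|\le\rho^2$. Equation (2) has a unique holomorphic solution with $U(z,0)=0$ and $U_t(z,0)=h(z)$. It is odd in $t$, and holomorphic for*

$$|z|/\rho^2+2|t|/\rho<1 .$$

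*In particular, if $F$ and $h$ are entire, then so is $U$.*

*Proof.* Replacing $U$, $F$, $h$ by $\rho^{-1}U(\rho^2z,\rho t)$, $\rho^4F(\rho^2z)$, $h(\rho^2z)$ preserves the problem. So we may assume $\rho=1$.

Write $U=\sum u_n(z)t^n$, with $u_0=0$, $u_1=h$, and $u_n=0$ for $n<0$. Then (2) reads

$$(n+1)(n+2)\,u_{n+2}=zu_n''-2n\,u_n'-u_{n-2}''-F\,(zu_n-u_{n-2}). \tag{5}$$

This determines the $u_n$. They are holomorphic near $|z|\le1$, and they vanish for even $n$.

Write $f\ll g$ when the Taylor coefficients of $g$ dominate the moduli of those of $f$. Put $\phi=(1-z)^{-1}$. Then $\phi'=\phi^2$, and $z\phi^p\ll\phi^p\ll\phi^{p+1}$ for $p\ge1$. By Cauchy's inequalities, $F\ll B\phi$ for some $B$. Choose $N\ge2$ with $N^2\ge2B$, and then $A$ so large that

$$u_n\ll A\,2^n\phi^{\,n+1} \tag{6}$$

holds for $n\le N+1$.

Let $n\ge N$, and assume (6) for $n$ and $n-2$. Bounding the four terms on the right of (5) in order gives

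$$u_{n+2}\ll A\,2^n\Big(1+2+\frac14+\frac{5B}{4n^2}\Big)\phi^{\,n+3}\ll A\,2^{n+2}\phi^{\,n+3}.$$

So (6) holds for all $n$, and the series converges locally uniformly on $|z|+2|t|<1$. In the entire case, let $\rho\to\infty$. ∎

#### 4.1.3 Explicit construction

Fix $h$ holomorphic near $0$ (resp. entire) with $h(0)=1$. Take $\rho$ and $U$ as in Proposition 4.2, and put $r=\rho/7$ (resp. $r=\infty$). From now on the two cases are treated together. Set

$$\mathcal Z=\{|z|<r^2\},\qquad\mathcal T=\{|t|<3r\},\qquad\mathcal V=\{|\xi|<r^3\},\qquad X=(\mathcal Z\times\mathcal V)\setminus\mathcal C .$$

The function $\Psi=U_t$ is holomorphic on $\mathcal Z\times\mathcal T$ and even in $t$. By Lemma 4.1 it equals $1$ on $z=t^2$.

For $(z,\xi)\in\mathcal Z\times\mathcal V$, all three roots of $S(z,\cdot)-\xi$ lie in $\mathcal T$. Indeed, $|t|\ge3r$ implies $|S|\ge|t|\,(|t|^2/3-|z|)\ge6r^3$.

Given a determination, define, for $z\in\mathcal Z\setminus\{0\}$ and $\xi$ near $[-\omega,\omega)$,

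$$M(z,\xi)=\frac1{2\pi}\oint_{s\gamma}\frac{\Psi(z,t)\,dt}{\sqrt{S(z,t)-\xi}}
=\frac{z^{-1/4}}{2\pi}\oint_{\gamma}\frac{\Psi(z,s\tau)\,d\tau}{\sqrt{q(\tau)+x}} . \tag{7}$$

The second expression fixes the square root in the first.

**Proposition 4.3.**

(a) *$M$ is holomorphic near $\xi\in[-\omega,\omega)$, the endpoint $-\omega$ included, and $PM=0$.*

(b) *$M$ continues analytically along every path in $X$.*

(c) *Near the endpoint $\xi=\omega$,*

$$M=\frac{\log(\xi-\omega)}{2\pi i}\,m+\mathrm{hol.},\qquad m=z^{-1/4}\sum_{n\ge0}g_n(z)\frac{(\xi-\omega)^n}{n!}.$$

*Here $m$ is holomorphic and $g_0=1$. Each $z^{3n/2}g_n$ is holomorphic on $\mathcal Z$ and independent of the determination.*

*Proof.* (a) The contour avoids the roots, so $M$ is holomorphic. Locally in $(z,\xi)$ the contour may be kept fixed in the $t$-plane. Apply (4) with $K(y)=y^{-1/2}$. The right side is the $t$-derivative of a function that is single-valued along the loop, so its integral vanishes.

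(b) Along a path in $X$, the three roots stay distinct and stay in $\mathcal T$. Extend their motion to an isotopy of $\mathcal T$, and use it to transport the loop together with its branch of the square root. The transported loop never meets a root. By Cauchy's theorem, the integrals over these loops give the analytic continuation.

(c) The polynomial $q$ does not vanish on the closure of $\gamma\setminus\gamma_0$. So this part of (7) is holomorphic at $x=0$. On $\gamma_0$, use the coordinate $v$ and put

$$G(z,v)=-i\,\Psi\big(z,s\tau(v)\big)\,\tau'(v)=\sum_{n\ge0}G_n(z)\,v^n .$$

Since $\Psi$ is even in $t$, it depends on $s$ only through $s^2=z$. Hence the $G_n$ are holomorphic on $\mathcal Z$ and independent of the determination. Also $G_0=\Psi(s^2,s)=1$.

The contribution of $\gamma_0$ is

$$\frac{i\,z^{-1/4}}{2\pi}\int_{-\delta}^{\delta}\frac{G(z,v)\,dv}{\sqrt{v^2+x}} .$$

Since $-x=z^{-3/2}(\xi-\omega)$, Lemma 2.1 gives (c) with

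$$g_n(z)=\frac{(2n)!}{4^n\,n!}\,z^{-3n/2}\,G_{2n}(z). \tag{8}$$

∎

### 4.2 Decomposition

Let $\Phi_h$ be the series (3) with coefficients (8). The next statement proves Theorem 1.1.

**Theorem 4.4.** *Let $F$ and $h$ be holomorphic near the origin (resp. entire), with $h(0)=1$. Then $\Phi_h$ is an elementary WKB solution of (1), resurgent of local Airy type (resp. of Airy type).*

*Proof.* **The symbol.** By Proposition 4.3(c), continuing $M$ once counterclockwise around $\xi=\omega$ gives $M+m$. So $m$ is a difference of two branches of $M$.

By (a) it follows that $Pm=0$. Lemma 3.1 and (8) then show that $\Phi_h$ is an elementary WKB solution. By (b), the minor $\partial_\xi m$ of $\Phi_h$ continues along every path in $X$. This is condition 1 of Definition 1.2. In the entire case $X=\mathbb C^2\setminus\mathcal C$, so the continuation is endless.

**The confluent function.** Fix a direction $\alpha$, a Stokes sector $\Sigma$ for $\alpha$, and a determination on $\Sigma\cap\mathcal Z$. Form $M$ with this determination. Consider the open subset

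$$W=\big\{(z,\xi)\in\mathcal Z\times\mathcal V:\ \xi\notin\pm\omega(z)+e^{i\alpha}\mathbb R_{\ge0}\big\}$$

of $X$. Its slices $W_z$ are slit discs (resp. slit planes), so they are simply connected. Over the disc (resp. plane) $\mathcal Z$ it has the continuous section $z\mapsto-e^{i\alpha}(|\omega(z)|+c)$, for any fixed $0<c<r^3/3$. Apply the monodromy theorem first along this section and then along the slices. By (b), every germ of $M$ at a point of $W$ extends to a single-valued holomorphic function on $W$.

For $z\in\Sigma\cap\mathcal Z$ we have $\omega\notin e^{i\alpha}\mathbb R$. So the open segment $(-\omega,\omega)$ lies in $W_z$. These segments sweep out a connected subset of $W$, and therefore one holomorphic function on $W$ agrees with (7) near all of them.

Let $\check\Phi$ be the $\xi$-derivative of this function. It is holomorphic on the sectorial neighbourhood $W$ of $(0,0)$, and by (b) it continues to the universal cover of $X$. Thus it is the major of a confluent (resp. resurgent confluent) function with singular support in $\mathcal C$.

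**Its decomposition.** Let $z\in\Sigma\cap\mathcal Z$. Near each of $\pm\omega$, the slice $W_z$ is a small slit disc containing one end of the segment. By (a), $\check\Phi$ is holomorphic at $-\omega$, so this point contributes nothing. By (c), at $\omega$ we have

$$\check\Phi=\frac{z^{-1/4}}{2\pi i}\left(\frac1{\xi-\omega}+\log(\xi-\omega)\sum_{n\ge1}g_n(z)\frac{(\xi-\omega)^{n-1}}{(n-1)!}\right)+\mathrm{hol.}$$

The formal Laplace transform of this singularity is the chosen determination of $\Phi_h$. This is condition 2. ∎

## 5. Applications

The proof of Theorem 1.1 is complete and does not use this section.

### 5.1 The Stokes multiplier

Let $m^-=z^{-1/4}\sum(-1)^ng_n(z)(\xi+\omega)^n/n!$. This is the analogue of $m$ for the solution $\Phi_h(z,-\varepsilon)$.

**Proposition 5.1.** *Near $\xi=-\omega$ we have $M=i\,m^-$. Hence the continuation of $m^-$ along the segment from $-\omega$ to $\omega$ has the singularity $-i\,m\,\log(\xi-\omega)/2\pi i$. The Stokes multiplier is therefore $-i$, whatever $F$ and $h$ are.*

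*Proof.* Let $y=\frac43-x=(\xi+\omega)/s^3$ be small. Shrink $\gamma$ to the curve $\tau=-\tau(v)$, $|v|=\delta$.

On this curve $q+x=-(v^2+y)$, because $q(-\tau)=-\frac43-q(\tau)$. At $y=0$ our square root is $(\tau+1)\sqrt{(2-\tau)/3}$, so in general it is $-iv\sqrt{1+y/v^2}$. Evenness of $\Psi$ gives $\Psi\,d\tau=-iG\,dv$. Therefore

$$M=\frac{z^{-1/4}}{2\pi}\oint\frac{G(z,v)}{\sqrt{1+y/v^2}}\,\frac{dv}v=i\,z^{-1/4}\sum_{n\ge0}\binom{2n}nG_{2n}\Big(-\frac y4\Big)^n=i\,m^- .$$

The rest is Proposition 4.3(c). ∎

### 5.2 Comparison with the earlier family

Under $\xi=S(z,t)$, the operators $P$ and $\partial_\xi$ become

$$\widetilde P=\partial_z^2-F-\frac{\partial_t^2+2t\,\partial_z\partial_t}{z-t^2}\qquad\text{and}\qquad\frac{\partial_t}{z-t^2}.$$

They commute, and (2) is the equation $\widetilde PU=0$.

The amplitudes $\Psi$ of [R, §4.1] are holomorphic, even in $t$, and equal to $1$ on $z=t^2$. They satisfy $\widetilde P\big(\Psi/(z-t^2)\big)=0$. The corresponding symbols are defined by expanding $\int e^{-S/\varepsilon}\Psi\,dt$ at the saddle $t=s$ and dividing by $i\sqrt{\pi\varepsilon}$.

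**Proposition 5.2.** *Each of these symbols is $\Phi_h$, with $h(z)=\Psi(z,0)$.*

*Proof.* Put $U=\int_0^t\Psi\,dt$. By the commutation just noted, $\widetilde PU$ is independent of $t$. It is also odd in $t$, so it vanishes. Hence $U$ is the solution given by Proposition 4.2. By (8), the saddle expansion is

$$is\,e^{-\omega/\varepsilon}\sum_{n\ge0}G_{2n}(z)\int_{\mathbb R}v^{2n}e^{-s^3v^2/\varepsilon}\,dv=i\sqrt{\pi\varepsilon}\;\Phi_h ,$$

where the integrals are computed for $s^3/\varepsilon>0$. ∎

## 6. Directions for further work

Two questions raised in [R, §6] are not addressed here.

- For turning points of higher order, the phases proposed there give equations in which the coefficient of $\partial_t^2$ vanishes at the origin. The Cauchy problem on $t=0$ is then no longer regular.
- Summability of $\Phi_h$ would require growth estimates for $U$ at infinity, which Theorem 1.1 does not need.

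## A. Appendix: confluent functions and microfunctions

We recall the notions used in Definition 1.2, following [J], [DP] and the appendix of [R]. Let $X=(\mathcal Z\times\mathcal V)\setminus\mathcal C$, where $\mathcal Z\times\mathcal V$ is a neighbourhood of the origin in the local case and is $\mathbb C^2$ in the resurgent case.

The *minor* of a symbol $e^{-\omega/\varepsilon}\sum a_n(z)\varepsilon^n$ is $\sum_{n\ge1}a_n(\xi-\omega)^{n-1}/(n-1)!$. The symbol has *singular support in $\mathcal C$* if its minor converges and continues along every path in $X$.

A *major* in the direction $\alpha$ is a function holomorphic on a *sectorial neighbourhood* of $(0,0)$. This is an open subset of $\mathbb C^2$ whose trace on $z=0$ contains a small disc slit along $e^{i\alpha}\mathbb R_{\ge0}$. The class of a major modulo holomorphic germs is a *microfunction*.

The major is *confluent* (resp. *resurgent confluent*) with singular support in $\mathcal C$ if it continues to the universal cover of $X$. The associated *confluent function* is $\int e^{-\xi/\varepsilon}\check\Phi\,d\xi$, taken over a truncated Hankel contour and considered modulo exponentially small functions. In the resurgent case one keeps all truncations, which gives the Borel presum.

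### A.1 Decomposition

The *Stokes lines* for $\alpha$ are the three half-lines on which $\omega(z)\in e^{i\alpha}\mathbb R$. They bound the three *Stokes sectors*.

For $z$ in a Stokes sector, continue a confluent major to $\mathcal V$ cut along the two rays $\pm\omega+e^{i\alpha}\mathbb R_{\ge0}$. Take its singularities at $\omega$ and at $-\omega$. The *(local) decomposition* of the confluent function is the sum of their formal Laplace transforms. At $\omega$ the transform is computed termwise by

$$\frac1{2\pi i(\xi-\omega)}\mapsto e^{-\omega/\varepsilon},\qquad\frac{(\xi-\omega)^{n-1}}{(n-1)!}\,\frac{\log(\xi-\omega)}{2\pi i}\mapsto\varepsilon^ne^{-\omega/\varepsilon},\qquad\mathrm{hol.}\mapsto0,$$

and likewise at $-\omega$.
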